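\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GX}{\mathscr{G}_X}
\newcommand{\GY}{\mathscr{G}_Y}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf Explicit expression and nature of the generating function counting quadrant walks with large steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
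\maketitle

\begin{abstract}
We extend the integral formula of Kurkova and Raschel for Gessel's walks to all non-singular weighted walks in the quadrant with small backward steps and arbitrarily large forward steps, from any starting point. For these walks we prove that the generating function is D-finite if and only if the orbit of the model is finite, and algebraic if and only if a decoupling condition holds as well. The first criterion also holds for small forward steps. This decides D-finiteness for the $25$ models left open by Bostan, Bousquet-M\'elou and Melczer. The criterion fails when steps are large in both directions: we give a model with five steps whose orbit is finite and whose generating function is not D-finite.
\end{abstract}

\noindent{\it AMS $2020$ Subject Classification: primary 05A15; secondary 30F10, 30E25, 12H05}

\section{Introduction}

Walks in the quadrant $\ZZ_+^2$ are well understood when their steps are small, that is, lie in $\{-1,0,1\}^2$. This article deals with larger steps. A \emph{model} is a finite set $\mathcal S\subset\ZZ^2$ with weights $p_{i,j}>0$, encoded by
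\[
S(x,y)=\sum_{(i,j)\in\mathcal S}p_{i,j}x^iy^j .
\]
All our models are \emph{non-singular}: the origin is interior to the convex hull of $\mathcal S$. A model has \emph{small backward steps} if all coordinates of all steps are $\geq-1$, and \emph{small forward steps} if they are all $\leq1$. Gessel's model is $S=(1+y)(x+1/(xy))$.

The weight of a walk is the product of the weights of its steps. Let $q_{a,b}(i,j,k)$ be the total weight of the walks of length $k$ from $(a,b)$ to $(i,j)$ that stay in $\ZZ_+^2$, and let
\[
Q_{a,b}(x,y,z)=\sum_{i,j,k\geq0}q_{a,b}(i,j,k)x^iy^jz^k .
\]
If the backward steps are small, $P=xyS$ is a polynomial. With the kernel $L=xy-zP(x,y)$, removing the last step of a walk gives the usual equation
\begin{equation}\label{FE}
L(x,y,z)\,Q_{a,b}(x,y,z)=x^{a+1}y^{b+1}-F(x)-G(y),
\end{equation}
where $F(x)=zP(x,0)Q_{a,b}(x,0,z)$ and $G(y)=zP(0,y)Q_{a,b}(0,y,z)-zP(0,0)Q_{a,b}(0,0,z)$. The series $F$ and $G$ have non-negative coefficients, and $(F+G)/(xy)$ counts the walks stopped at their first exit from the quadrant.

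In this article we solve (\ref{FE}) by an explicit integral, and we determine exactly when its solution is algebraic and when it is D-finite. Recall that a function is D-finite if it satisfies a non-trivial linear differential equation with polynomial coefficients in each variable. We use freely the closure of this class under sums, products, algebraic substitutions and coefficient extraction \cite{Lip}.

For Gessel's model, Bostan and Kauers \cite{BK} proved algebraicity by computer algebra; see \cite{BKR,BM} for later proofs. Kurkova and Raschel \cite{KR} wrote $F$ and $G$ as Cauchy integrals involving conformal gluing functions, which they showed to be roots of cubic equations. Raschel \cite{Ra} extended the integrals to all small step models. For small steps, D-finiteness is equivalent to the finiteness of a certain group \cite{FIM,BMM,BK,KR12}, and algebraicity requires in addition a decoupling condition \cite{BBR}. The weighted versions of these criteria, in all three variables, are due to Dreyfus, Elvey Price and Raschel \cite{DER}.

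Much less is known for large steps. Bostan, Bousquet-M\'elou and Melczer \cite{BBM} replaced the group by an \emph{orbit} and gave evidence that its finiteness still governs D-finiteness. They examined $13\,110$ models with steps in $\{-2,-1,0,1\}^2$. They settled all but nine models with a finite orbit and sixteen with an infinite one, which they conjectured to be D-finite and non-D-finite respectively. Bonnet and Hardouin \cite{BH,BH2} built a Galois theory of the orbit. With it they proved algebraicity for several models with small backward steps, by an argument whose last part is done case by case. On the analytic side, boundary value problems and conformal welding for random walks with large positive jumps go back to Cohen and Boxma \cite{CB}; see also \cite{FR,Ho}. To our knowledge, no general criterion for D-finiteness or algebraicity was known beyond small steps.

Our integral follows the scheme of \cite{CB,FIM,KR}. The kernel curve now has arbitrary genus, so elliptic functions are not available. We work instead on a small contour around the critical point of the kernel, where the gluing functions are given by a convergent series. To prove non-D-finiteness, we show that a minimal differential equation for $F$ would be defined both over $\CC(x)$ and over $\CC(y)$, and that this is too rigid for an infinite orbit.

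\section{Reduction to a boundary value problem}\label{reduc}

\noindent{\bf Assumption.} Unless stated otherwise, the backward steps are small and $0<z<z_0$, where $z_0$ is sufficiently small and depends only on the model. In particular $zS(4,4)<1$, so that (\ref{FE}) is an identity of holomorphic functions for $|x|,|y|<4$. We often omit $z$ from the notation, and we write $\DD=\{t\in\CC:|t|<2\}$.

\medskip

The kernel has one critical point $(x_*,y_*)$ near the origin, given by
\[
x_*=z\,\partial_yP(x_*,y_*),\qquad y_*=z\,\partial_xP(x_*,y_*).
\]
Its coordinates are algebraic power series in $z$ with non-negative coefficients. The series $-L(x_*,y_*,z)$ vanishes at $z=0$ and has derivative $P(x_*,y_*)$. This derivative is positive for $z>0$. Indeed, by non-singularity, one of $(-1,-1)$, $(-1,0)$, $(0,-1)$ is a step. In the first case $P(0,0)>0$. In the second $x_*>0$, hence $P(x_*,0)>0$ since some step goes down. The third case is symmetric.

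We may therefore set
\[
r=[-L(x_*,y_*,z)]^{1/2}>0,\qquad x=x_*+r\xi,\qquad y=y_*+r\eta .
\]
The variables $\xi,\eta$ are always tied to $x,y$ in this way. Taylor's formula gives
\begin{equation}\label{normal}
L=r^2\big[\xi\eta-1-zE(\xi,\eta)\big],\qquad
E=\sum_{k+l\geq2}\frac{\partial_x^k\partial_y^lP(x_*,y_*)}{k!\,l!}\,r^{k+l-2}\xi^k\eta^l .
\end{equation}
The number $r$ and the coefficients of $E$ are non-negative, algebraic in $z$, and holomorphic in $\sqrt z$ near $0$. Moreover $r\to0$ as $z\to0$, and $|E|\leq C\max(|\xi|,|\eta|)^2$ for $|\xi|,|\eta|\leq3/r$, with $C$ independent of $z$.

\begin{lem}\label{roots}
For $1/2\leq|\xi|\leq3/r$, the kernel has a root $y=Y_0(x)$, holomorphic in $x$, with the following properties.
\begin{enumerate}
\item If $|\xi|\leq2$, it is the only root with $|\eta|<3$, and $\eta=1/\xi+O(z)$.
\item If $|\xi|\geq3/2$, it is the only root with $|\eta|<|\xi|/2$.
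\end{enumerate}
A root $x=X_0(y)$ is defined symmetrically.
\end{lem}

\begin{proof}
We have $|\xi\eta|>|1+zE|$ on the circle $|\eta|=3$ in the first case, and on the circle $|\eta|=|\xi|/2$ in the second. Apply Rouch\'e's theorem.
\end{proof}

The function $S(e^\sigma,e^\tau)$ has a positive definite Hessian on $\RR^2$ and tends to infinity. Hence the \emph{oval} $\mathscr O=\{x,y>0:zS(x,y)=1\}$ is an analytic closed curve, strictly convex in logarithmic coordinates. As in \cite{KR}, we call $[x_2,x_3]$ and $[y_2,y_3]$ its projections on the axes. Its lower and upper arcs are graphs of two functions of $x$, which are exchanged at the square-root branch point $x_2$.

\begin{lem}\label{oval}
The lower arc of $\mathscr O$ is the graph of the continuation of $Y_0$ along $(x_2,x_3)$, and $x_*<x_2<x_*+r/2$.
\end{lem}

\begin{proof}
At $\xi=1/2$, the root of Lemma~\ref{roots} is real, with $\eta>0$ and $\partial_yL>0$. It thus lies on the lower arc. By (\ref{normal}), $L<0$ on the boundary of $\{\xi\geq0,\eta\geq0\}$. So the connected curve $\mathscr O$ lies in $\{\xi>0,\eta>0\}$.
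\end{proof}

Let $\Gamma=\{(x,Y_0(x)):|x-x_*|=r\}$, oriented counterclockwise in $x$. Its first projection bounds the disc $\GX=\{|x-x_*|<r\}$. By Lemma~\ref{roots}, its second projection is an analytic Jordan curve close to $|\eta|=1$, run clockwise. We call $\GY$ the interior of that curve. Evaluating (\ref{FE}) on $\Gamma$ gives our boundary value problem.

\begin{lem}\label{BVP}
The functions $F$ and $G$ are holomorphic near the closures of $\GX$ and $\GY$ respectively, and $F(x)+G(y)=x^{a+1}y^{b+1}$ on $\Gamma$.
\end{lem}

\section{Results}

\begin{defn}
Two functions $w,\tw$ form a pair of conformal gluing functions (CGFs) if:
\begin{enumerate}
\item they are meromorphic and injective near the closures of $\GX$ and $\GY$ respectively;
\item $w(x)=\tw(y)$ on $\Gamma$;
\item $w(\GX)$ and $\tw(\GY)$ are the two sides of the Jordan curve $w(\Gamma)$ in $\CC\cup\{\infty\}$.
\end{enumerate}
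\end{defn}

To write down such a pair, let $\Delta f=[f(\xi,\eta)-f(\xi,0)-f(0,\eta)+f(0,0)]/(\xi\eta)$ and put
\begin{equation}\label{H}
H_0=\frac{\eta-z[E(\xi,\eta)-E(0,\eta)]/\xi}{1+zE(0,\eta)},\qquad
H=\sum_{n\geq0}\big[(1+zE)\Delta\big]^nH_0,
\end{equation}
\begin{equation}\label{w}
w(x)=\frac1\xi-H(\xi,0),\qquad \tw(y)=H(0,\eta)-H(0,0).
\end{equation}

\begin{thm}\label{explicit}
For any non-singular model with small backward steps, the functions (\ref{w}) form a pair of CGFs. For all $(a,b)\in\ZZ_+^2$ and $(x,y)\in\GX\times\GY$,
\[
L\,Q_{a,b}(x,y,z)=x^{a+1}y^{b+1}-\frac1{2\pi\imath}\int_{|t-x_*|=r}t^{a+1}Y_0(t)^{b+1}
\left[\frac{w'(t)}{w(t)-w(x)}-\frac{w'(t)}{w(t)-\tw(y)}\right]\dd t .
\]
\end{thm}

We next recall two notions from \cite{BBM,BH}. Consider pairs of non-zero elements of an algebraic closure of $\CC(x,y)$. Two pairs are adjacent if they share their first or their second coordinate and give the same value to $S$. The \emph{orbit} of the model is the connected component of $(x,y)$ for this relation. By \cite[Theorem~4.3]{BH}, which goes back to Fried \cite{Fr}, the orbit is finite if and only if there are rational functions $I(x,z)$ and $J(y,z)$, not in $\CC(z)$, such that
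\begin{equation}\label{inv}
I(x,z)=J(y,z)\qquad\text{when }z=1/S(x,y).
\end{equation}
A monomial $h(x,y)$ \emph{decouples} if there are rational functions $A$ and $B$ such that
\begin{equation}\label{dec}
h(x,y)=A(x,z)+B(y,z)\qquad\text{when }z=1/S(x,y).
\end{equation}

Let $\KK_0\subset\CC$ be the algebraic closure of the field generated by the weights. We call $z\in(0,z_0)$ \emph{generic} if $z\notin\KK_0$. Only countably many values are not generic.

\begin{thm}\label{CGF}
If the orbit is finite, then $w$ and $\tw$ are algebraic functions of $(x,z)$ and $(y,z)$. If the orbit is infinite and $z$ is generic, then $w$ is not D-finite in $x$.
\end{thm}

Our main result is the following classification.

\begin{thm}\label{nature}
Consider a non-singular model with small backward steps, or with small forward steps. Let $(a,b)\in\ZZ_+^2$ be a point from which at least one non-zero step stays in the quadrant.
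\begin{enumerate}
\item If the orbit is finite, then $Q_{a,b}(x,y,z)$ is D-finite.
\item If the orbit is infinite, then $Q_{a,b}$ satisfies no non-trivial linear differential equation over $\CC(x,y,z)$ in $x$, nor in $y$. If the backward steps are small, it satisfies none in $z$ either.
\item If the backward steps are small, then $Q_{a,b}$ is algebraic if and only if the orbit is finite and $x^{a+1}y^{b+1}$ decouples.
\end{enumerate}
\end{thm}

One would like D-finiteness to be equivalent to the finiteness of the orbit with no restriction on the steps. This is false.

\begin{thm}\label{counter}
The unweighted model with steps $(2,0)$, $(1,1)$, $(0,2)$, $(-2,-1)$, $(-1,-2)$ is non-singular and has a finite orbit, but $Q_{0,0}(x,y,z)$ is not D-finite.
\end{thm}

Here are two applications of Theorem~\ref{nature}. The first is immediate.

\begin{cor}
The series $Q_{0,0}(x,y,z)$ is D-finite for the nine models with a finite orbit left open in \cite{BBM}. It is not D-finite for the sixteen models with an infinite orbit left open there.
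\end{cor}

The second places Gessel's model, the case $n=1$, in an infinite algebraic family. It is suggested by the conjecture of Bonnet and Hardouin on their models $\mathcal H_n$, which involves the same starting points and which they verified in several cases with $n\leq4$ \cite{BH,BH2}.

\begin{cor}\label{family}
Let $n,k\geq1$ and $S=(1+y)(x^n+1/(xy))$. All the series $Q_{a,b}$ are D-finite. They are algebraic for $(a,b)=(n-1,0)$ and for $(a,b)=((n+1)k-1,k-1)$.
\end{cor}

\begin{proof}
Put $U=x^{n+1}y$, $V=1/y$ and $z=1/S$. Then $UV=x^{n+1}$ and $(1+U)(1+V)=x/z$, so symmetric rational functions of $U,V$ lie in $\CC(x,z)$. With $\phi(t)=t/(1+t)^{n+1}$ we get
\[
\phi(U)+\phi(V)=z^{n+1}/\phi(V)+\phi(V),
\]
which is a relation (\ref{inv}). The required decouplings are $x^ny=-1/x+1/[z(1+V)]$ and $U^k=(U^k+V^k)-V^k$.
\end{proof}

\begin{rem}{\rm
Theorem~\ref{explicit} is stated for small $z$, which determines all the numbers $q_{a,b}(i,j,k)$. Lemma~\ref{cont} continues the formula to $\DD^2$. For Gessel's model it has the form found in \cite{KR}, on a different contour. When the orbit is finite, we shall find $w$ as a root of an equation $R(w)=I(x)$ with $R$ rational. This takes the place of the cubic equation of \cite{KR}.}
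\end{rem}

\begin{rem}{\rm
We do not know whether D-finiteness forces a finite orbit when steps are large in both directions. Our non-D-finiteness statements concern the trivariate series, and not $Q_{a,b}(0,0,z)$ or $Q_{a,b}(1,1,z)$.}
\end{rem}

Theorem~\ref{explicit} is proved in Section~\ref{Sexplicit}. Theorems~\ref{CGF} and~\ref{nature} are proved in Section~\ref{Sfinite} for a finite orbit and in Section~\ref{Sinfinite} for an infinite one. Section~\ref{Scounter}, which can be read on its own, proves Theorem~\ref{counter}.

\section{Proof of Theorem~\ref{explicit}}\label{Sexplicit}

\noindent{\it Step 1.} We check that (\ref{w}) is a pair of CGFs. Work in the Banach algebra of series $\sum f_{k,l}\xi^k\eta^l$ with norm $\sum|f_{k,l}|3^{k+l}$. There $\Delta$ has norm $1/9$, $\|1+zE\|\leq2$, and $H_0=\eta+O(z)$. So the series (\ref{H}) converges, $H$ is holomorphic in $\sqrt z$, and $H=\eta+O(z)$. From $H=H_0+(1+zE)\Delta H$ and the definition of $\Delta$,
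\[
H_0=(\xi\eta-1-zE)\Delta H+H(\xi,0)+H(0,\eta)-H(0,0).
\]
Where $L=0$ we have $H_0=1/\xi$. Therefore $w(x)=\tw(y)$ at all zeros of $L$ with $|\xi|,|\eta|\leq3$.

Next, $1/w=\xi+O(z)$ and $\tw=\eta+O(z)$ uniformly for $|\xi|,|\eta|\leq3$. Hence $w$ and $\tw$ are injective for $|\xi|,|\eta|\leq2$. The function $w$ has a pole in $\GX$, while $\tw$ is bounded. So $w(\GX)$ is the exterior of $w(\Gamma)$ and $\tw(\GY)$ is its interior.

\medskip

\noindent{\it Step 2.} We solve the problem of Lemma~\ref{BVP}. For a function $h$ on $\Gamma$ and $W\notin w(\Gamma)$, set
\[
\Phi_h(W)=\frac1{2\pi\imath}\int_\Gamma h\,\frac{\dd w}{w-W},\qquad\Phi_h(\infty)=0.
\]
Fix $(x,y)\in\GX\times\GY$. On the sphere, the form $\dd W/(W-w(x))-\dd W/(W-\tw(y))$ has exactly two poles, with residue $1$ at $w(x)$ and $-1$ at $\tw(y)$. The curve $w(\Gamma)$ bounds $w(\GX)$ positively and $\tw(\GY)$ negatively. Integrating $F$ and $G$ against this form thus gives $2\pi\imath F(x)$ and $2\pi\imath G(y)$. With $h=x^{a+1}y^{b+1}$, Lemma~\ref{BVP} yields
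\begin{equation}\label{Cauchy}
F(x)+G(y)=\Phi_h(w(x))-\Phi_h(\tw(y)).
\end{equation}
Substituting this in (\ref{FE}) proves the theorem.\hfill$\square$

\medskip

The same proof works if the circle $|\xi|=1$ defining $\Gamma$ is replaced by a slightly larger one. It also works for all starting points at once. For $|u|,|v|<1/4$, put
\begin{equation}\label{all}
\mathbf Q=\sum_{a,b\geq0}u^av^bQ_{a,b},\qquad h_{u,v}=\frac{xy}{(1-ux)(1-vy)}.
\end{equation}
Then (\ref{FE}) and (\ref{Cauchy}) hold for $\mathbf Q$ and $h=h_{u,v}$, with $F$ and $G$ summed accordingly.

\begin{lem}\label{cont}
The functions $w$ and $\tw$ extend meromorphically to $\DD$. Near any point of $\DD^2$ at which $w(x),\tw(y)\notin w(\Gamma)$, we have
\[
F(x)+G(y)=\Phi_h(w(x))-\Phi_h(\tw(y))+\sum_\ell\pm h(m_\ell),
\]
where the finitely many points $m_\ell\in\CC^2$ depend holomorphically on $(x,y)$. These points and the signs do not depend on $h$.
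\end{lem}

\begin{proof}
We have $w=\tw\circ Y_0$ for $3/2\leq|\xi|\leq2$, and symmetrically $\tw=w\circ X_0$. By Lemma~\ref{roots}, each use of these identities doubles the radius in $\xi,\eta$ on which $w,\tw$ are defined, up to $3/r$. This gives the extension.

By (\ref{Cauchy}), there is a constant $\kappa$ such that $\widehat F=F-\Phi_h\circ w-\kappa$ vanishes on $\GX$ and $\widehat G=G+\Phi_h\circ\tw+\kappa$ vanishes on $\GY$. By (\ref{FE}), $\widehat F(x)+\widehat G(y)=h(x,y)$ whenever $y=Y_0(x)$ or $x=X_0(y)$.

Starting from $x$, apply $Y_0$ and $X_0$ alternately until $\GX$ or $\GY$ is reached. The process stops. Indeed, the modulus of the rescaled variable is at least halved while it is $\geq3/2$. After that, at most one more step is needed, since $w,\tw$ are injective for $|\xi|,|\eta|\leq2$ and their common value is not on $w(\Gamma)$. So $\widehat F(x)$ is a finite alternating sum of values of $h$. The same holds for $\widehat G(y)$.
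\end{proof}

\section{Study of the conformal gluing functions}\label{Sfinite}

\subsection{The kernel curve}

Let $\mathscr M_x$ and $\mathscr M_y$ be the fields of meromorphic functions of $x\in\DD$ and of $y\in\DD$.

\begin{lem}\label{mono}
The curve $L=0$ is irreducible, and its compact Riemann surface $\mathscr L$ has genus at least one. The loop $\Gamma$ is not homologous to zero on $\mathscr L$. With $\LL$ the function field of $\mathscr L$, the following properties hold, as do their analogues in $y$.
\begin{enumerate}
\item The set $x^{-1}(\DD)\subset\mathscr L$ is connected, and $L$ is irreducible in $\mathscr M_x[y]$.
\item The extension $\LL/\CC(x)$ is Galois, or has no non-trivial abelian subextension.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_N(x)y^N$ be the leading term of $S$ in $y$, so that $N\geq1$ and $L$ has degree $N+1$ in $y$. Let $\delta(x,z)$ be the square-free part of the product of the discriminant and the leading coefficient of $L$, with any factor $z$ removed. Choose $\rho\in(1,2)$ such that $\delta(x,0)\neq0$ on $|x|=\rho$. For complex $z$ in a small punctured disc, the roots of $\delta(\cdot,z)$ stay finite and distinct, and avoid this circle.

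At $x=\rho$, the root $Y_0$ of $L$ is holomorphic at $z=0$. The other $N$ roots behave like $(za_N(\rho))^{-1/N}$. Hence a turn of $z$ around $0$ induces a permutation $c$ that fixes $Y_0$ and is cyclic on the other roots.

For fixed $z$, let $\mathfrak M$ be the monodromy group of the roots, based at $x=\rho$. Let $\mathfrak M_\rho$ be its subgroup coming from loops in $|x|\leq\rho$. Loops can be deformed continuously while $z$ turns, so $c$ normalizes $\mathfrak M_\rho$ and $\mathfrak M$, and hence the commutator subgroup $\mathfrak M'$. The orbit of $Y_0$ under any of these three groups is therefore stable under $c$. So it is either $\{Y_0\}$ or the set of all roots.

By Lemma~\ref{oval}, $\mathfrak M_\rho$ moves $Y_0$, so it is transitive. This is Property~1. Together with its analogue in $y$, it shows that $L$ is irreducible in $\CC[x,y]$.

If $\mathfrak M'$ fixes $Y_0$, then it is trivial, being normal in a transitive group. In this case $\mathfrak M$ is abelian and $\LL/\CC(x)$ is Galois. Otherwise $\mathfrak M'$ is transitive, so $\mathfrak M'$ and the stabilizer of $Y_0$ generate $\mathfrak M$. An abelian subextension is fixed by both, hence trivial. This is Property~2.

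Finally, by Lemma~\ref{oval}, the loops $\Gamma$ and $\mathscr O$ meet only at $\xi=1$, and they cross transversally. So $\Gamma$ is not homologous to zero and the genus is positive.
\end{proof}

We view $\mathscr M_x$, $\mathscr M_y$ and $\LL$ as fields of germs at a point of $\Gamma$. By Property~1, the basis $1,y,\dots,y^N$ of $\LL$ over $\CC(x)$ remains independent over $\mathscr M_x$. In other words,
\begin{equation}\label{disj}
\mathscr M_x\text{ and }\LL\text{ are linearly disjoint over }\CC(x),
\end{equation}
and likewise for $y$.

\begin{lem}\label{spec}
Let $z$ be generic. The orbit is finite if and only if $\CC(x)\cap\CC(y)\neq\CC$ in $\LL$. A monomial decouples if and only if it belongs to $\CC(x)+\CC(y)$ in $\LL$. In both cases the rational functions involved can be chosen with coefficients in $\KK_0(z)$.
\end{lem}

\begin{proof}
Relations (\ref{inv}) and (\ref{dec}) say that $L$ divides the numerator of $I-J$ or of $h-A-B$. Once degrees are fixed, each condition is a finite system of polynomial equations and inequations. By the Nullstellensatz, its solvability does not change under extension of an algebraically closed field. So (\ref{inv}) or (\ref{dec}) is solvable if and only if it is solvable over $\KK_0(z)$, and here we may identify the indeterminate $z$ with a generic value. For the same reason, solvability in $\LL$ is equivalent to solvability over the algebraic closure of $\KK_0(z)$.

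It remains to descend from that closure to $\KK_0(z)$. For (\ref{inv}), take a non-constant elementary symmetric function of the conjugate solutions. For (\ref{dec}), take their average.
\end{proof}

\subsection{Proof of Theorems~\ref{CGF} and~\ref{nature} for a finite orbit}

For generic $z$, let $\KK\subset\CC$ be the algebraic closure of $\KK_0(z)$. It contains $x_*$, $y_*$ and $r$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $\phi(\mathbf t,\sqrt z)$ be holomorphic in a polydisc centred at $0$. If $\phi(\cdot,\sqrt z)$ is algebraic over $\KK(\mathbf t)$ for all small generic $z$, then $\phi$ is algebraic in all its variables.
\end{itemize}
Indeed, for each such $z$ some non-zero $\Pi\in\KK_0[\mathbf t,Z,W]$ satisfies $\Pi(\mathbf t,z,\phi)=0$. There are only countably many $\Pi$. One of them works for uncountably many $z$, hence identically.

\medskip

\noindent{\it Step 1. The CGFs are algebraic.} Let $z$ be generic, and take $I,J$ as in Lemma~\ref{spec}. The functions $I\circ w^{-1}$ and $J\circ\tw^{-1}$ agree along $w(\Gamma)$. They glue into a meromorphic function on the sphere, that is, a rational function $R$ with
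\[
R(w(x))=I(x),\qquad R(\tw(y))=J(y).
\]
Every critical value of $R$ is a critical value of $I$ or of $J$, so it lies in $\KK\cup\{\infty\}$. A covering of the sphere whose branch points are defined over an algebraically closed subfield of $\CC$ is itself defined over that field \cite[Section~4.6]{Sz}. Thus $R=R_0\circ\mu$, with $R_0\in\KK(W)$ and $\mu$ a M\"obius map.

It follows that $\mu\circ w$ and $\mu\circ\tw$ are algebraic over $\KK(x)$ and $\KK(y)$. By Puiseux's theorem, their expansions at points of $\KK$ have coefficients in $\KK$. Now $w$ has a pole at $x_*$ with residue $r$, and $\tw(y_*)=0$. These three conditions determine $\mu$ from those expansions, so $\mu$ is defined over $\KK$. Hence $w$ and $\tw$ are algebraic over $\KK(x)$ and $\KK(y)$. Applying $(*)$ to $1/w$ and $\tw$, as functions of $\xi$ and $\eta$, proves the first part of Theorem~\ref{CGF}.

\medskip

\noindent{\it Step 2. D-finiteness.} Write (\ref{Cauchy}) for $h=h_{u,v}$, with the integration variable $(t-x_*)/r$ on the unit circle. The integrand is holomorphic in the parameters $u,v,\xi,\eta,\sqrt z$ near $0$. By Step~1, it is algebraic in all its variables.

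The integral of an algebraic function over a closed cycle is D-finite in the parameters. This is the classical existence of Picard--Fuchs equations: for each parameter, some non-zero differential operator in that parameter, with polynomial coefficients in the parameters, sends the integrand to the derivative of an element of the same function field; see \cite{CKK}.

The change of variables from $(\xi,\eta,\sqrt z)$ to $(x,y,z)$ is algebraic. So by (\ref{FE}), $\mathbf Q$ satisfies the required differential equations on an open set, hence as a power series in $u,v,x,y,z$. Its coefficient of $u^av^b$ is $Q_{a,b}$. Its coefficient of $x^iy^j$ is the generating function $\check Q_{i,j}(u,v,z)$ of the reversed model $S(1/u,1/v)$, started at $(i,j)$. Reversal preserves the finiteness of the orbit and exchanges small backward and small forward steps. Part~1 of Theorem~\ref{nature} follows in both cases.

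\medskip

\noindent{\it Step 3. Algebraicity.} Suppose that $h=x^{a+1}y^{b+1}$ decouples, with $A,B$ as in Lemma~\ref{spec}. Then $F-A=B-G$ on $\Gamma$. Gluing as in Step~1 gives a rational function $T$ with
\[
F=A+T(w),\qquad G=B-T(\tw).
\]
Since $F$ and $G$ are holomorphic, the poles and principal parts of $T$ are determined by those of $A,B$ and by the expansions of $w,\tw$ there. All of these are defined over $\KK$. So $T\in\KK(W)$ up to an additive constant, which cancels in $F+G$. By (\ref{FE}) and $(*)$, the series $Q_{a,b}$ is algebraic.

Conversely, suppose that $Q_{a,b}$ is algebraic, and fix a generic $z$. Then $F$ and $G=h-F$ are algebraic over $\LL$, of the same degree $d$. By (\ref{disj}), their minimal polynomials over $\LL$ have coefficients in $\CC(x)$ and $\CC(y)$ respectively. Taking traces gives $d\cdot h\in\CC(x)+\CC(y)$, so $h$ decouples.

Algebraic series are D-finite. Part~3 of Theorem~\ref{nature} will therefore be complete once Part~2 is proved.

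\section{Models with an infinite orbit}\label{Sinfinite}

In this section the orbit is infinite and $z$ is generic. By Lemma~\ref{spec},
\begin{equation}\label{nocore}
\CC(x)\cap\CC(y)=\CC\quad\text{in }\LL.
\end{equation}

\subsection{Common differentials}

Pairs of coverings satisfying (\ref{nocore}) are known as correspondences without a core. Their invariant differentials were studied by Krishnamoorthy \cite{Kr}, mainly in the unramified case. The next lemma is in the same spirit, but allows ramification and poles.

\begin{lem}\label{forms}
Let $\pi_i:Z\to Z_i$, $1\leq i\leq n$, be non-constant holomorphic maps of compact Riemann surfaces. Call an object on $Z$ common if it is a pull-back under every $\pi_i$. If there is a non-zero common meromorphic $1$-form, then there is a non-constant common meromorphic function.
\end{lem}

\begin{proof}
Let $\theta=\pi_i^*\theta_i$ be the form, and suppose that there is no such function. Then every common form is a constant multiple of $\theta$. The maps $\pi_i^*$ are injective on $H^1(Z_i,\QQ)$ and respect the Hodge decomposition. So if $V=\bigcap_i\pi_i^*H^1(Z_i,\QQ)$, then $V\otimes\CC$ is spanned by the common holomorphic forms and their conjugates.

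Suppose that $\theta$ is holomorphic, so that $\dim V=2$. Choose a basis $e_1,e_2$ of $V$ that comes from integral classes on every $Z_i$, and write $[\theta]=\lambda_1e_1+\lambda_2e_2$. Since $[\theta]$ and $[\overline\theta]$ are independent, $\ZZ\lambda_1+\ZZ\lambda_2$ is a lattice. It contains the periods of every $\theta_i$. With $\wp$ its Weierstrass function, $\wp(\int\theta)$ is a common function, a contradiction.

So $\theta$ has poles, and $V=0$. If $\theta$ has no residues, neither have the $\theta_i$, and they define classes in $H^1(Z_i,\CC)$ with the same pull-back. These classes vanish. Hence $\int\theta$ is a common function, again a contradiction.

If $\theta$ has residues, apply to them a suitable $\QQ$-linear map $\CC\to\QQ$. This gives non-zero integral divisors $D_i$ of degree $0$ on the $Z_i$, with the same pull-back. Under the functorial isomorphism $\mathrm{Pic}^0(Z_i)\simeq H^1(Z_i,\RR/\ZZ)$, their classes modulo torsion define an element of $V\otimes_\QQ(\RR/\QQ)=0$. So for some $m\geq1$, each $mD_i$ is the divisor of a function $g_i$. The functions $g_i\circ\pi_i$ are non-constant and proportional. This is the final contradiction.
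\end{proof}

\begin{lem}\label{pluri}
Suppose that $A(x)\,\dd x^m=B(y)\,\dd y^m$ on $\mathscr L$, with $m\geq1$ and $A,B$ non-zero rational functions. Then $\LL/\CC(x)$ and $\LL/\CC(y)$ are both Galois.
\end{lem}

\begin{proof}
Suppose, say, that $\LL/\CC(y)$ is not Galois. If $\LL/\CC(x)$ is not Galois either, let $(t_1,t_2)=(x,y)$. Otherwise let $t_1,\dots,t_n$ be the conjugates of $y$ under $\mathrm{Gal}(\LL/\CC(x))$. In both cases the given differential has the form $A_i(t_i)\,\dd t_i^m$ for each $i$. By Lemma~\ref{mono}, no $\LL/\CC(t_i)$ has a non-trivial abelian subextension.

An $m$th root $\theta$ of the differential is a $1$-form on a cyclic covering of $\mathscr L$, with function field $\LL'$. The subfield $\LL_i=\CC(t_i,\theta/\dd t_i)$ is cyclic over $\CC(t_i)$, so $\LL_i\cap\LL=\CC(t_i)$. By Lemma~\ref{forms}, $\bigcap\LL_i\neq\CC$. This intersection is stable under the finite group $\mathrm{Gal}(\LL'/\LL)$, so it contains a non-constant element of $\LL$. Thus $\bigcap\CC(t_i)\neq\CC$.

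In the first case this contradicts (\ref{nocore}). In the second, $\bigcap\CC(t_i)$ is a subfield of $\CC(y)$ stable under $\mathrm{Gal}(\LL/\CC(x))$. It therefore contains a non-constant element of $\CC(x)$, which again contradicts (\ref{nocore}).
\end{proof}

\subsection{D-finite solutions of the boundary value problem}

\begin{prop}\label{key}
Let $f,g$ be holomorphic germs at a point of $\Gamma$ such that
\[
\dd f/\dd x\in\mathscr M_x,\qquad \dd g/\dd y\in\mathscr M_y,\qquad f+g\in\LL .
\]
If $f$ is a D-finite function of $x$, then $\dd f/\dd x\in\CC(x)$ and $\dd g/\dd y\in\CC(y)$.
\end{prop}

\begin{proof}
\noindent{\it Step 1.} Let $n\geq1$ be minimal such that $1,\partial_xf,\dots,\partial_x^nf$ are linearly dependent over $\CC(x)$. This gives an operator
\[
\mathcal D_x=\partial_x^n+c_{n-1}(x)\partial_x^{n-1}+\dots+c_1(x)\partial_x,\qquad c_k\in\CC(x),\quad\mathcal D_xf\in\CC(x).
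\]
Consider all non-zero differential operators with coefficients in $\LL$ that kill constants and send $f$ into $\LL$. By (\ref{disj}), $\mathcal D_x$ has the least order among them, and this determines it up to a factor in $\LL$.

Since $f+g\in\LL$, this set of operators is the same for $g$. By the analogue of (\ref{disj}) in $y$, we get $\mathcal D_x=(y')^n\mathcal D_y$, where $y'=\dd y/\dd x$ and
\[
\mathcal D_y=\partial_y^n+\widetilde c_{n-1}(y)\partial_y^{n-1}+\dots+\widetilde c_1(y)\partial_y,\qquad\widetilde c_k\in\CC(y),\quad\mathcal D_yg\in\CC(y).
\]
If $n=1$ we are done. We assume $n\geq2$ and seek a contradiction.

\medskip

\noindent{\it Step 2.} We construct a common differential. We have
$\partial_x^n=(y')^n\partial_y^n+\binom n2(y')^{n-2}y''\partial_y^{n-1}+\cdots$.
Comparing the coefficients of $\partial_y^{n-1}$ gives
\[
\frac{\dd y'}{y'}=\alpha-\beta,\qquad
\alpha=-\binom n2^{-1}c_{n-1}(x)\,\dd x,\quad
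\beta=-\binom n2^{-1}\widetilde c_{n-1}(y)\,\dd y .
\]
Choose $\QQ$-independent numbers $\lambda_1=1/m,\lambda_2,\dots,\lambda_s$, with $m$ a positive integer, whose integer span contains all residues of $\alpha$ and $\beta$. By partial fractions, up to differentials of rational functions,
\[
\alpha=\sum_k\lambda_k\frac{\dd A_k}{A_k},\qquad\beta=\sum_k\lambda_k\frac{\dd B_k}{B_k},
\]
with $A_k\in\CC(x)$ and $B_k\in\CC(y)$. Comparing residues on $\mathscr L$ shows that $A_1/B_1$ and $(y')^m$ have the same divisor. So $A_1\,\dd x^m$ and $B_1\,\dd y^m$ are proportional. By Lemma~\ref{pluri}, $\LL/\CC(x)$ and $\LL/\CC(y)$ are Galois, with groups $\mathfrak G_x$ and $\mathfrak G_y$.

By (\ref{nocore}), these groups generate an infinite group $\mathfrak G$ of automorphisms of $\mathscr L$. Since the genus is positive, it equals one: $\mathscr L=\CC/\Lambda$. Stabilizers of points are then finite, so every orbit of $\mathfrak G$ is infinite.

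\medskip

\noindent{\it Step 3.} We continue $f$. Call a point of $\mathscr L$ good if, near it, all solutions $\phi$ of $\mathcal D_x\phi=\mathcal D_xf$ are meromorphic and their differences are holomorphic. The set of points that are not good is finite and stable under $\mathfrak G_x$. The map $\phi\mapsto f+g-\phi$ sends these solutions onto those of $\mathcal D_y\phi=\mathcal D_yg$, so the set is also stable under $\mathfrak G_y$. It is therefore empty.

Hence $f$ and $g$ extend meromorphically to the universal cover $\CC$ of $\mathscr L$, and for $\omega\in\Lambda$ the function
\[
v_\omega(\zeta)=f(\zeta+\omega)-f(\zeta)
\]
is entire.

\medskip

\noindent{\it Step 4.} We show that $v_\omega=0$. Let $\mathfrak H$ be the group of lifts $\sigma(\zeta)=\varepsilon\zeta+c$ of automorphisms of $\mathscr L$ such that $f\circ\sigma-f$ is $\Lambda$-periodic. For $\sigma\in\mathfrak H$,
\begin{equation}\label{v}
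v_{\varepsilon\omega}\circ\sigma=v_\omega .
\end{equation}
Let $\mathscr U$ be the component of the preimage of $x^{-1}(\DD)$ that contains our base point. Since $x^{-1}(\DD)$ is connected, every element of $\mathfrak G_x$ has a lift preserving $\mathscr U$. Any such lift preserves $\dd f$, so it lies in $\mathfrak H$. In particular, lifting $\Gamma$ shows that $\mathfrak H$ contains the translation by some $\omega_1\in\Lambda\setminus\{0\}$. Arguing with $g$, we find that every element of $\mathfrak G_y$, and hence of $\mathfrak G$, has a lift in $\mathfrak H$.

The translations in $\mathfrak G$ have finite index, so they form an infinite, finitely generated abelian group. Thus $\mathfrak H$ contains the translation by some $\omega_3\notin\QQ\Lambda$. By (\ref{v}), the entire function $v_\omega$ has the $\QQ$-independent periods $\omega_1$ and $\omega_3$. It is therefore constant, and $\omega\mapsto v_\omega$ is additive.

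Some element of $\mathfrak G_x$ has $\varepsilon\neq1$, because $\mathscr L/\mathfrak G_x$ is a sphere. By (\ref{v}), $v_\omega$ vanishes on the finite-index subgroup $(\varepsilon-1)\Lambda$, hence on $\Lambda$. So $f\in\LL$, which contradicts $n\geq2$.
\end{proof}

\subsection{End of the proof of Theorems~\ref{CGF} and~\ref{nature}}

Suppose that $w$ is D-finite. By Lemma~\ref{cont}, Proposition~\ref{key} applies to $f=w$ and $g=-\tw$. So $\dd w=\dd\tw$ is a non-zero form, rational both in $x$ and in $y$. By Lemma~\ref{forms} this contradicts (\ref{nocore}). Theorem~\ref{CGF} is proved.

For Theorem~\ref{nature} we need a probabilistic fact. At a point $(x_0,y_0)$ of the oval, the numbers $zp_{i,j}x_0^iy_0^j$ are the step probabilities of a random walk. Let $\tau$ be its exit time from the quadrant.

\begin{lem}\label{escape}
Under the hypotheses of Theorem~\ref{nature}, the oval has a point at which $\partial_xS>0$ and $\partial_yS>0$. At such a point, the walk started at $(a,b)$ satisfies $\mathbb P(\tau=\infty)>0$.
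\end{lem}

\begin{proof}
The point exists by convexity, and there both coordinates of the drift are positive. By the law of large numbers, $\mathbb P(\tau=\infty)>0$ if both coordinates of the starting point are large. It remains to reach such a point from $(a,b)$.

It suffices to make one coordinate arbitrarily large, since a step that increases the other can then be repeated. This is clearly possible if $\mathcal S$ contains a non-zero element of $\ZZ_+^2$. Suppose that it does not. Some step $(i,j)$ has $i+j>0$, so the forward steps are not small and the backward steps are. Then $\mathcal S$ contains steps $(M,-1)$ and $(-1,N)$ with $M,N\geq1$ and $M+N\geq3$, and $(a,b)\neq(0,0)$. These two steps can be used alternately for ever, which makes one coordinate large.
\end{proof}

A differential equation in $x$ for $Q_{a,b}$ can be specialized to $y=0$ and to a given $z$, after dividing its coefficients by common factors. To exclude equations in $x$, it is thus enough to show that $Q_{a,b}(x,0)$ is not D-finite for our generic $z$. The variable $y$ is symmetric.

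\medskip

\noindent{\it Small backward steps.} Suppose that $Q_{a,b}(x,0)$, and hence $F$, is D-finite. By Proposition~\ref{key}, $F'$ and $G'$ are rational. Inside the oval, $Q_{a,b}$ converges and $L>0$, so $F(x)+G(y)\leq x^{a+1}y^{b+1}$ by (\ref{FE}). Thus $F$ and $G$ are bounded on $[0,x_3)$ and $[0,y_3)$, and their derivatives have no pole on the closed intervals. By monotone convergence, the sums of the series $F$ and $G$ are therefore analytic on these closed intervals.

It follows that $x^{a+1}y^{b+1}-F(x)-G(y)$ is analytic along $\mathscr O$. It vanishes near $\Gamma\cap\mathscr O$, hence on all of $\mathscr O$. But on $\mathscr O$ it equals $x^{a+1}y^{b+1}\,\mathbb P(\tau=\infty)$. This contradicts Lemma~\ref{escape}.

Now suppose that $Q_{a,b}$ satisfies a linear differential equation in $z$. Then so do $F(x,z)$ and $G(y,z)$. Near a point of $\Gamma$ in $\CC^2$, put
\[
f(x,y)=F(x,1/S(x,y)),\qquad g(x,y)=G(y,1/S(x,y)).
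\]
Then $f$ satisfies a linear differential equation over $\CC(x,y)$ in $y$, and $g$ satisfies one in $x$. As $f+g=x^{a+1}y^{b+1}$, the function $f$ is D-finite in $(x,y)$. So $F(x,z)=f(x,Y_0(x,z))$ is D-finite in $(x,z)$, which we have just excluded.

\medskip

\noindent{\it Small forward steps.} We keep our notation for the model with small backward steps, and study the series $\check Q_{i,j}(u,v)=[x^iy^j]\mathbf Q$ of its reverse. Enlarge $\Gamma$ slightly if necessary, so that $w(0),\tw(0)\notin w(\Gamma)$.

Orders of vanishing at the origin add under multiplication. Hence $[x^iy^j]\mathbf Q$ is a finite linear combination of Taylor coefficients of $L\mathbf Q=h_{u,v}-F-G$ at $x=y=0$, with constants independent of $u,v$. By Lemma~\ref{cont} and (\ref{all}),
\begin{equation}\label{dual}
\check Q_{i,j}(u,v)=\frac{C(u,v)}{A(u)B(v)}+\frac1{2\pi\imath}\int_\Gamma h_{u,v}\,T(w)\,\dd w ,
\end{equation}
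where $A,B,C$ are polynomials and $T$ is a rational function with no pole on $w(\Gamma)$. We take the fraction in lowest terms.

We claim that $T\neq0$. Let $(u_0,v_0)$ be given by Lemma~\ref{escape} for the reversed model. Then $\check Q_{i,j}(u_0,v_0)=u_0^iv_0^j\sum_k\mathbb P(\tau>k)=\infty$. On the other hand, the series converges inside the oval of that model, hence at a point with $u>u_0$ and at a point with $v>v_0$. If $T=0$, this shows that $A$ has no zero in $|u|\leq u_0$ and $B$ has none in $|v|\leq v_0$. The series would then converge at $(u_0,v_0)$. The claim follows.

Suppose that $\check Q_{i,j}(u,0)$ is D-finite, and put $\psi=T(w)w'\in\mathscr M_x$. Taking $u=1/x$ and $v=0$ in (\ref{dual}), we see that
\[
\Psi(x)=\frac1{2\pi\imath}\int_{\partial\GX}\frac{tY_0(t)\psi(t)}{t-x}\,\dd t
\]
is D-finite outside $\GX$. Its continuation into $\GX$ is $-xY_0(x)\psi(x)$ plus a function holomorphic in $\GX$. By Lemma~\ref{oval}, we can continue it within $\GX$ around $x_2$, which replaces $Y_0$ by a different root $Y_1$. Subtracting the two branches shows that $x(Y_1-Y_0)\psi$ is D-finite. Hence so is $\psi$.

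Now apply Proposition~\ref{key} to a primitive $f$ of $T(w)\,\dd w=T(\tw)\,\dd\tw$ and to $g=-f$. We find that this non-zero form is rational both in $x$ and in $y$. By Lemma~\ref{forms} this contradicts (\ref{nocore}). Theorem~\ref{nature} is proved.\hfill$\square$

\section{Proof of Theorem~\ref{counter}}\label{Scounter}

Here $S=x^2+xy+y^2+x^{-2}y^{-1}+x^{-1}y^{-2}$, which is clearly non-singular, and $Q=Q_{0,0}$. With $I(t)=t-zt^3+zt^{-2}$ we have
\begin{equation}\label{dd}
I(x)-I(y)=(x-y)\big(1-zS(x,y)\big).
\end{equation}
So for $z=1/S(x,y)$, every coordinate in the orbit is one of the five roots $t$ of $I(t)=I(x)$. The orbit is finite.

Fix a small $z>0$. It suffices to show that $Q(x,x)$ is not a D-finite function of $x$. The proof has three steps.

\medskip

\noindent{\it Step 1. A three-term relation.} Every monomial of $(1-zS)Q-1$ has an exponent $-1$ or $-2$ in $x$ or in $y$. Hence on $\DD^2$,
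\[
\Theta(x,y):=x^2y^2(1-zS)Q=x^2y^2-F_0(x)-yF_1(x)-G_0(y)-xG_1(y)
\]
for some holomorphic functions $F_0,F_1,G_0,G_1$.

Let $t_1,\dots,t_5$ be the roots of the monic quintic $\chi(t)=-t^2(I(t)-s)/z$. Suppose that $t_1,t_2,t_3$ are distinct and lie in $\DD$. For $i\leq3$ put $c_i=\prod_{j\leq3,\,j\neq i}(t_i-t_j)^{-1}$. Then $\sum c_it_i^k$ equals $0,0,1$ for $k=0,1,2$. Therefore $\sum_{i,j}c_ic_j\Theta(t_i,t_j)=1$. By (\ref{dd}), the terms with $i\neq j$ vanish, and we are left with
\[
\sum_{i=1}^3c_i^2\,t_i^4I'(t_i)Q(t_i,t_i)=1 .
\]
Also $\chi'(t_i)=-t_i^2I'(t_i)/z$, and $\sum c_i^2\chi'(t_i)=\sum c_i(t_i-t_4)(t_i-t_5)=1$. Set
\[
f(t)=t^2I'(t)\big[t^2Q(t,t)+1/z\big],\qquad f_i=f(t_i).
\]
The function $f$ is holomorphic in $\DD\setminus\{0\}$ and not identically zero. Subtracting the two sums gives $\sum c_i^2f_i=0$, that is,
\begin{equation}\label{three}
(t_2-t_3)^2f_1+(t_1-t_3)^2f_2+(t_1-t_2)^2f_3=0 .
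\end{equation}

\noindent{\it Step 2. Monodromy in $s$.} By Rouch\'e's theorem, exactly three roots lie in $\DD$ when $|s|\leq1$, and exactly two lie in $|t|<1/2$ when $|s|\geq1$. Number the roots at $s=1$ so that these are $t_1,t_2,t_3$ and $t_1,t_2$ respectively. We regard the $t_i$ and $f_1,f_2,f_3$ as germs at $s=1$.

The derivative $I'$ has five simple zeros. Three are asymptotic to the values of $(2z)^{1/3}$, with critical values asymptotic to $\frac32(2z)^{1/3}$. Two are asymptotic to $\pm(3z)^{-1/2}$, with critical values asymptotic to $\pm\frac23(3z)^{-1/2}$. We deduce the following.
\begin{itemize}
\item Loops in $|s|\leq1$ fix $t_4,t_5$ and realize every permutation of $t_1,t_2,t_3$. Indeed, their group is generated by transpositions. It is transitive because, after rescaling $t$ and $s$ by $z^{1/3}$, the equation tends to the irreducible equation $t+t^{-2}=s$. These loops permute $f_1,f_2,f_3$ accordingly.
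\item In $|s|\geq1$, a loop around a critical value exchanges two of $t_3,t_4,t_5$ and fixes $t_1,t_2$. A very large loop permutes $t_3,t_4,t_5$ cyclically. By conjugation, every transposition of $t_3,t_4,t_5$ is realized by a loop in $|s|\geq1$ that fixes $t_1,t_2$, and hence $f_1,f_2$.
\end{itemize}
Continuation along these loops acts by automorphisms on the field $\CC(t_1,\dots,t_5,f_1,f_2)$, which contains $f_3$ by (\ref{three}).

\medskip

\noindent{\it Step 3. A monodromy matrix with non-constant trace.} Composing the transpositions $(3\,4)$ and $(2\,3)$ gives an automorphism $\gamma$ that fixes $t_1,t_5,f_1$, sends $t_2\mapsto t_3\mapsto t_4\mapsto t_2$, and sends $f_2$ to $f_3$. Put $\beta_k=1/(t_k-t_1)$ and $e=\beta_2^2f_2$. Relation (\ref{three}) reads $\gamma(e)=-e-(\beta_2-\beta_3)^2f_1$. Therefore
\begin{align*}
\gamma^3(e)&=-e-\big[(\beta_2-\beta_3)^2-(\beta_3-\beta_4)^2+(\beta_4-\beta_2)^2\big]f_1\\
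&=-e-2(\beta_2-\beta_3)(\beta_2-\beta_4)f_1 .
\end{align*}
Let $\lambda_k=(t_k-t_2)/(t_k-t_1)=1-\beta_k/\beta_2$. We have shown that $\gamma^3$ fixes all the $t_i$ and $f_1$, and sends $f_2$ to $-f_2-2\lambda_3\lambda_4f_1$.

Exchanging the indices $1,2$ and the indices $4,5$ gives a second automorphism. It fixes all the $t_i$ and $f_2$, and sends $f_1$ to $-f_1-2f_2/(\lambda_3\lambda_5)$. Following it by $\gamma^3$, we obtain an analytic continuation that fixes all the $t_i$ and sends the column vector $\mathbf f=(f_1,f_2)$ to $M\mathbf f$, where
\[
M=\begin{pmatrix}4\lambda_4/\lambda_5-1&2/(\lambda_3\lambda_5)\\-2\lambda_3\lambda_4&-1\end{pmatrix},
\qquad\det M=1,\qquad\operatorname{tr}M=4\frac{\lambda_4}{\lambda_5}-2 .
\]
The trace is not constant in $s$. Otherwise it would be fixed by the transposition $(3\,4)$, which would give $\lambda_3=\lambda_4$ and so $t_3=t_4$. Hence $\det(M-c)=c^2-c\operatorname{tr}M+1$ is a non-zero germ for every $c\in\CC$.

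Suppose that $Q(x,x)$ is D-finite. Then $f_1$ and $f_2$ are D-finite in $s$, so the continuations $M^n\mathbf f$, $n\geq0$, span a finite-dimensional space over $\CC$. Thus $p(M)\mathbf f=0$ for some non-zero polynomial $p$ with constant coefficients. But $p(M)$ is invertible, so $\mathbf f=0$. This contradicts $f\not\equiv0$.\hfill$\square$

\end{document}
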